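\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\opt}{^{\mathrm{OPT}}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Consistency of weighted majority votes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berend and Kontorovich bounded the error of the optimal weighted majority
vote from both sides in terms of one parameter, the committee potential.
We give a short, self-contained proof of their theorem. The upper bound
comes from comparing two power series term by term. The lower bound comes
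from reversing the truth while holding the votes fixed, and applying
$t\le e^t-1$ twice. The resulting lower bound is stronger than the original,
and its constants are best possible.
\end{abstract}

\section{Introduction}

How often is a committee wrong when its votes are combined in the best
possible way? In the standard model, $n$ experts cast votes
$\bX=(X_1,\ldots,X_n)\in\{\pm1\}^n$ on an unknown $Y\in\{\pm1\}$.
Expert $i$ has \emph{competence} $p_i\in(0,1)$, and we write $q_i=1-p_i$.
There are two assumptions.
\begin{itemize}
\item[(a)] \emph{Independence}: given $Y$, the votes are independent, and
$X_i$ equals $Y$ with probability $p_i$.\footnote{Independence is understood
conditionally on $Y$, as in \citet{KA25}. What \citet{BK13} use is the
independence of the events $\{X_i=Y\}$. The error of the rule
\eqref{eq:rule}, with ties counted as errors, depends only on the joint law
of these events, so the two readings give the same theorem.}
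\item[(b)] \emph{Unbiased truth}: $Y$ is uniform on $\{\pm1\}$.
\end{itemize}
A \emph{decision rule} $f:\{\pm1\}^n\to\{\pm1\}$ errs with probability
$\P(f(\bX)\ne Y)$. By a result of \citet{NP82}, no rule does better than
\begin{equation}\label{eq:rule}
f\opt(\bx)=\sgn\Big(\sum_{i=1}^n w_ix_i\Big),
\qquad w_i=\log\frac{p_i}{q_i}.
\end{equation}
\citet{BK13} introduced the \emph{committee potential}
\[
\Phi=\sum_{i=1}^n(p_i-\hf)w_i\;\ge\;0,
\]
and their main result (Theorem~1 there) reads
\begin{equation}\label{eq:BK}
\frac{3}{4[1+\exp(2\Phi+4\sqrt\Phi)]}
\;\le\;\P(f\opt(\bX)\ne Y)\;\le\;\exp(-\hf\Phi).
\end{equation}

\paragraph{Main results.}
In Section~\ref{sec:known} we prove \eqref{eq:BK} from first principles,
with $3/4$ improved to $1$ and $4\sqrt\Phi$ improved to $2\sqrt\Phi$.
The main simplification is in the lower bound. We view the whole committee,
together with its decision rule, as one expert, and check that the potential
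of this expert is at most $\Phi$. That leaves an inequality in a single real
variable. We never need a formula for the optimal error, a variance, or an
estimate of where the weighted vote typically falls.

\section{Background and related work}

The proof in \citet{BK13} derives the upper bound from the inequality of
\citet{KS98}. For the lower bound it pairs antipodal voting patterns, bounds
the variance of the weighted vote by means of a calculus lemma, and applies
Chebyshev's inequality.\footnote{The pairing identities in Lemma~2 of that
preprint lack a factor $\frac12$, as the case $n=1$ shows. With this factor
restored, the argument as printed gives $3/8$ in place of $3/4$.
Theorem~\ref{thm:main} confirms \eqref{eq:BK} as stated.}
See \citet{BK15} for the journal version.

Later work centers on the Bhattacharyya coefficient
$\rho=\prod_i2\sqrt{p_iq_i}$. Building on \citet{GLZ16} and \citet{MTJ19},
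\citet{KA25} prove
\[
\hf\rho\,\exp\Big(-\hf\big(\textstyle\sum_iw_i^2\big)^{1/2}\Big)
\;\le\;\P(f\opt(\bX)\ne Y)\;\le\;\hf\rho,
\]
and they credit \citeauthor{MTJ19} with showing that estimates of this form
sharpen \eqref{eq:BK}. This is the simplest earlier route to \eqref{eq:BK}
that we know. Its lower bound writes the optimal error as a sum of minima,
passes to the uniform measure, applies the Jensen and Cauchy--Schwarz
inequalities, and computes a second moment. To arrive at \eqref{eq:BK}, one
must then still estimate both $\rho$ and $\sum_iw_i^2$ in terms of $\Phi$.
Our lower bound involves neither quantity. For the upper bound we do follow
this route: \eqref{eq:bhatt} below is the classical Bhattacharyya estimate,
and we only supply a one-line comparison of $\rho$ with $\Phi$. That the
Kearns--Saul inequality can be avoided was also noted by \citet{SS23}.

Our lower bound belongs to an older line of work relating testing error to
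divergence \citep{Kailath67,Toussaint74}, since $2\Phi$ is the
Kullback--Leibler divergence between the laws of $\bX$ given $Y=1$ and given
$Y=-1$. The familiar form of the inequality of \citet{BH79} bounds the error
below by $\frac14e^{-2\Phi}$, which misses \eqref{eq:BK} for small $\Phi$.
The right tool is \eqref{eq:key} below, and that inequality is not new. It
is an instance of the data processing inequality, and for the optimal rule
it is the sharp bound on Jeffreys' divergence in
\citet[Proposition~4]{Sason15}, deduced there from \citet{Gilardoni06}.
We prove it directly, by the usual argument for Gibbs' inequality. Our
contribution is the observation that \eqref{eq:key}, followed by a two-line
estimate, can replace the whole of the earlier lower-bound arguments.

\section{Known competences}\label{sec:known}

\begin{theorem}\label{thm:main}
Under Assumptions {\rm(a)} and {\rm(b)}, the following hold.
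\begin{itemize}
\item[(i)] Even if every tie is counted as an error,
\[
\P(f\opt(\bX)\ne Y)\le\exp(-\hf\Phi).
\]
\item[(ii)] For every decision rule $f$,
\[
\P(f(\bX)\ne Y)\ge\frac1{1+\exp(2\Phi+2\sqrt\Phi)}.
\]
\end{itemize}
\end{theorem}

Part (ii) applies to $f\opt$ however its ties are broken, and counting ties
as errors only increases the error. So the theorem implies \eqref{eq:BK}
under either convention.

Both parts concern the weighted margin in favor of the truth,
\[
S=\sum_{i=1}^nw_iX_iY.
\]
The signs $X_iY$ are independent and equal $1$ with probability $p_i$.
In particular, $\E S=\sum_i(p_i-q_i)w_i=2\Phi$.

\subsection{Proof of Theorem~\ref{thm:main}(i)}

An error or a tie forces $S\le0$, and
\begin{equation}\label{eq:bhatt}
\P(S\le0)\le\E e^{-S/2}
=\prod_{i=1}^n\Big(p_i\sqrt{q_i/p_i}+q_i\sqrt{p_i/q_i}\Big)
=\prod_{i=1}^n\sqrt{4p_iq_i}.
\end{equation}
With $u=p_i-q_i\in(-1,1)$, so that $4p_iq_i=1-u^2$, we have
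\begin{equation}\label{eq:series}
(p_i-\hf)w_i=\frac u2\log\frac{1+u}{1-u}
=\sum_{k\ge1}\frac{u^{2k}}{2k-1}
\le\sum_{k\ge1}\frac{u^{2k}}{k}
=-\log(4p_iq_i).
\end{equation}
Summing over $i$ gives $\prod_i4p_iq_i\le e^{-\Phi}$, and (i) follows. \qed

\begin{remark}
Inequality \eqref{eq:series} is equivalent to the Kearns--Saul inequality at
a single value of its free parameter. The original proof of (i) ends up
using only that value.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

The joint mass function of $(\bX,Y)$ is
\[
P(\bx,y)=\hf\prod_{i:\,x_i=y}p_i\prod_{i:\,x_i\ne y}q_i\;>\;0.
\]
Let $\eps=\P(f(\bX)\ne Y)$, which is therefore positive. We may assume
$\eps<\hf$, since the claimed bound is at most $\hf$. Put
\[
L=\log\frac{1-\eps}{\eps}>0,\qquad\text{so that}\qquad\eps=\frac1{1+e^L}.
\]
We must show that $L\le2\Phi+2\sqrt\Phi$.

Reversing $y$ exchanges each $p_i$ with $q_i$, so
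$e^{-S}=P(\bX,-Y)/P(\bX,Y)$. Hence
\begin{align*}
\E\big[e^{-S}\one_{\{f(\bX)=Y\}}\big]&=\sum_{\bx}P(\bx,-f(\bx))=\eps,\\
\E\big[e^{-S}\one_{\{f(\bX)\ne Y\}}\big]&=\sum_{\bx}P(\bx,f(\bx))=1-\eps.
\end{align*}
Thus the variable $T=L\,Yf(\bX)-S$ satisfies
$\E e^T=e^L\eps+e^{-L}(1-\eps)=1$. Since $T\le e^T-1$, we get $\E T\le0$,
that is,
\begin{equation}\label{eq:key}
(1-2\eps)L\le2\Phi.
\end{equation}
Now $\eps L\le\eps(e^L-1)=1-2\eps$, and also $\eps L\le L/2$. Multiplying
these two inequalities and using \eqref{eq:key} gives $(\eps L)^2\le\Phi$.
Therefore
\[
L=(1-2\eps)L+2\eps L\le2\Phi+2\sqrt\Phi,
\]
which proves (ii). \qed

\begin{remark}\label{rem:sharp}
The left side of \eqref{eq:key} is twice the potential of a lone expert of
competence $1-\eps$. So \eqref{eq:key} is an equality when $n=1$ and
$f=f\opt$, and then $\Phi=\frac L2\tanh\frac L2$. In this case
$L\sim2\sqrt\Phi$ as $p_1\to\hf$, and $L\sim2\Phi$ as $p_1\to1$. Hence
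neither coefficient $2$ in (ii) can be lowered. The numerator $1$ cannot be
raised, because (ii) is an equality when $\Phi=0$.
\end{remark}

\begin{remark}
In the proof of (ii), Assumptions (a) and (b) serve only to identify $S$ as
a log-likelihood ratio. The bound holds for any strictly positive joint law
$P$ of votes and truth, if $\Phi$ is defined as
$\hf\E\log[P(\bX,Y)/P(\bX,-Y)]$.
\end{remark}

\section{Discussion}

The two halves of \eqref{eq:BK} hold for different reasons. The upper bound
uses independence, through the factorization in \eqref{eq:bhatt}. The lower
bound says only that no decision rule can increase the potential. By
\eqref{eq:key} and Remark~\ref{rem:sharp}, the most accurate committee of a
given potential is a single expert. Our argument does not identify the least
accurate one.

\begin{thebibliography}{99}

\bibitem[Berend and Kontorovich(2013)]{BK13}
D.~Berend and A.~Kontorovich.
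Consistency of weighted majority votes.
arXiv:1312.0451, 2013.

\bibitem[Berend and Kontorovich(2015)]{BK15}
D.~Berend and A.~Kontorovich.
A finite sample analysis of the Naive Bayes classifier.
\emph{Journal of Machine Learning Research}, 16:1519--1545, 2015.

\bibitem[Bretagnolle and Huber(1979)]{BH79}
J.~Bretagnolle and C.~Huber.
Estimation des densit\'es: risque minimax.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 47:119--137, 1979.

\bibitem[Gao et~al.(2016)]{GLZ16}
C.~Gao, Y.~Lu, and D.~Zhou.
Exact exponent in optimal rates for crowdsourcing.
In \emph{ICML}, 2016. arXiv:1605.07696.

\bibitem[Gilardoni(2006)]{Gilardoni06}
G.~L. Gilardoni.
On the minimum $f$-divergence for given total variation.
\emph{Comptes Rendus Math\'ematique}, 343:763--766, 2006.

\bibitem[Kailath(1967)]{Kailath67}
T.~Kailath.
The divergence and Bhattacharyya distance measures in signal selection.
\emph{IEEE Transactions on Communication Technology}, 15:52--60, 1967.

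\bibitem[Kearns and Saul(1998)]{KS98}
M.~Kearns and L.~Saul.
Large deviation methods for approximate probabilistic inference.
In \emph{UAI}, 1998.

\bibitem[Kontorovich and Avital(2025)]{KA25}
A.~Kontorovich and A.~Avital.
Sharp bounds on aggregate expert error.
In \emph{ALT}, 2025. arXiv:2407.16642.

\bibitem[Manino et~al.(2019)]{MTJ19}
E.~Manino, L.~Tran-Thanh, and N.~R. Jennings.
On the efficiency of data collection for multiple Na\"ive Bayes classifiers.
\emph{Artificial Intelligence}, 275:356--378, 2019.

\bibitem[Nitzan and Paroush(1982)]{NP82}
S.~Nitzan and J.~Paroush.
Optimal decision rules in uncertain dichotomous choice situations.
\emph{International Economic Review}, 23:289--297, 1982.

\bibitem[Sason(2015)]{Sason15}
I.~Sason.
Tight bounds for symmetric divergence measures and a refined bound for
lossless source coding.
\emph{IEEE Transactions on Information Theory}, 61:701--707, 2015.
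arXiv:1403.7164.

\bibitem[Sev\"uktekin and Singer(2023)]{SS23}
N.~C. Sev\"uktekin and A.~C. Singer.
Unsupervised opinion aggregation: a statistical perspective.
arXiv:2308.10386, 2023.

\bibitem[Toussaint(1974)]{Toussaint74}
G.~T. Toussaint.
On the divergence between two distributions and the probability of
misclassification of several decision rules.
In \emph{Second International Joint Conference on Pattern Recognition}, 1974.

\end{thebibliography}
\end{document}
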